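# Classifying Identities by Counting Lines: A Short Proof of the Three-Variable Trichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

How long does it take to check a three-variable identity on Cayley tables over $n$ elements? Dudek, Fischer, Gokaj, Jin, Künnemann, Mao and Redžić identified three regimes: time $O(n^2)$; time $O(n^\omega)$, with hardness from triangle detection; and time $O(n^3)$, with hardness from detecting 4-term arithmetic progressions. Their lower bounds rest on a long case analysis.

We make two contributions.

1. We give a short, self-contained proof of the trichotomy. We draw an expression in the plane so that each operation lies on the line through its operands. The three regimes correspond to drawings with at most two, exactly three, and at least four lines. One construction of Cayley tables then gives all the lower bounds.
2. We correct the theorem's hypothesis. As printed, it assigns superquadratic lower bounds to identities that can be checked in time $O(n^2)$. The repair is to take substitution instances into account. If the variables range over given subsets, our proof works under the printed hypothesis.

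## 1 Introduction

Let $S$ be a set of $n$ elements with binary operations given by their Cayley tables. A fixed identity $f(a,b,c)=g(a,b,c)$ can be checked by trying all $n^3$ assignments. Rajagopalan and Schulman [RS00] showed that randomized time $O(n^2)$ suffices for associativity, and asked whether distributivity can be checked in subcubic time.

Dudek et al. [DFG+26] answered this with an $O(n^\omega)$-time algorithm, where $\omega$ is the matrix multiplication exponent. Their main theorem [DFG+26, Theorem 4.1] sorts identities into three regimes according to the shapes of their sides. The algorithms are short, but the lower bounds are not. They use a similarity relation and several collapsing lemmas to reduce every hard expression to one of six special ones. These six are then treated individually, through two intermediate problems. We know of no other proof, and so we ask:

> *Is there one parameter of an expression that determines its regime and also yields the reduction?*

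### 1.1 Our Results

We show that the number of lines in a drawing of the expression is such a parameter.

#### 1.1.1 The Classification Theorem

Let $H,I,J,K$ stand for expressions in at most two variables. An expression in $a,b,c$ has

- **type 1** if, up to permuting the variables, it has the form $J(I(a,b),c)$;
- **type 2** if it is not of type 1 but, up to permuting the variables, has the form $K(J(I(a,b),c),H(a,b))$;
- **type 3** otherwise.

Consider an identity $f=g$ whose sides are different expressions. Name the sides so that $f$ has the larger type or, in case of a tie, so that $f$ is no longer than $g$. Call the identity **exceptional** if $g$ is shorter than $f$ and some substitution instance of $g$ is a subexpression of $f$.

**Theorem 1.1 (Trichotomy).** *Fix an identity $f=g$ as above, and let $\gamma\ge2$.*

1. *If $f$ has type 1, the identity can be checked in randomized time $O(n^2)$.*
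2. *If $f$ has type 2, it can be checked in randomized time $O(n^\omega)$. Unless it is exceptional, an $O(n^\gamma)$-time checker detects triangles in $n$-vertex graphs in time $O(n^\gamma)$.*
3. *If $f$ has type 3, it can be checked in time $O(n^3)$. Unless it is exceptional, an $O(n^\gamma)$-time checker detects a nontrivial 4-term arithmetic progression (4-AP) in a set $A\subseteq\{0,\dots,N\}$ in time $O(N^{(\gamma+1)/2}\log N)$.*

*All three statements also hold for the following variants.*

- ***Multichromatic variant:*** *$a,b,c$ range over three given subsets of $S$. Here the lower bounds require only that $g$ itself is not a subexpression of $f$.*
- ***Constant-term variant:*** *decide whether $f$ is a constant function. Here no condition is required.*

Thus an $O(n^{\omega-\varepsilon})$-time checker in regime 2 refutes the Triangle Detection Hypothesis. An $O(n^{3-\varepsilon})$-time checker in regime 3 detects 4-APs in time $O(N^{2-\varepsilon/2}\log N)$. Distributivity is a non-exceptional identity in regime 2.

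The 4-AP Hypothesis of [DFG+26], which excluded such subquadratic algorithms, has since been refuted [Fis26, ALP+26]. The assertion that a subcubic checker would refute it is therefore now vacuous. We prove the reduction itself and make no use of the refutation.

#### 1.1.2 A Necessary Correction

The theorem in [DFG+26] assumes only that neither side is a subexpression of the other. This admits some exceptional identities, and for those we do not prove the lower bounds (except in the multichromatic variant). The next result shows why they must be set aside. Juxtaposition denotes a single operation.

**Proposition 1.2.** *The identities*
$$(ba)(ca)=ab\qquad\text{and}\qquad b(a(b(ac)))=ab$$
*lie in regimes 2 and 3, respectively, and in neither is one side a subexpression of the other. Each holds if and only if the operation is constant. Hence both can be checked in deterministic time $O(n^2)$.*

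Applied to the first identity, the printed theorem would imply that $\omega=2$ or that the Triangle Detection Hypothesis is false. For the second, the claimed reduction would detect 4-APs in time $\tilde O(N^{3/2})$.

The gap is in the last lemma of [DFG+26, Section 7.1]. Its proof asserts that $g$ always evaluates to an absorbing element, which can fail when an instance of $g$ occurs in $f$. Theorem 1.1 covers every identity in which no such instance occurs. It also covers all nontrivial identities whose sides have equal type, even when one side contains the other, a case left open in [DFG+26].

### 1.2 Conclusion and Open Problems

The regime of a non-exceptional identity can be read off from a drawing. Exceptional identities remain unclassified, and Proposition 1.2 shows that the types of their sides do not determine their complexity. It would also be interesting to know whether drawings in higher dimensions classify identities with more variables.

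## 2 Preliminaries

Expressions are built from $a,b,c$ and binary operation symbols, and have constant size. We write $\equiv$ for equality of expressions. A *subexpression* is a subtree of the parse tree, and equal subexpressions are identified. A subexpression $t\equiv l\circ r$ is a *gate* with *children* $l$ and $r$.

The *length* of an expression is its number of leaves. A *substitution* $\sigma$ replaces each variable by an expression, and $\sigma(e)$ is an *instance* of $e$. It is at least as long as $e$, with equality exactly when $\sigma$ sends the variables of $e$ to variables.

We use the word RAM. Randomized algorithms err with probability at most $n^{-\kappa}$, for any desired constant $\kappa$. As usual, $O(n^\omega)$ stands for the time to multiply two $n\times n$ matrices of $O(\log n)$-bit integers. The Triangle Detection Hypothesis says that triangles cannot be detected in time $O(n^{\omega-\varepsilon})$ for any $\varepsilon>0$.

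We use two external facts. Bertrand's postulate gives a prime in $(m,2m]$ for every $m\geq 1$. The Schwartz–Zippel lemma [Sch80, Zip79] says that a nonzero polynomial of degree $d$ vanishes with probability at most $d/M$ when its variables are drawn independently and uniformly from $\{1,\dots,M\}$.

## 3 Technical Overview

Place $a,b,c$ at the corners of a triangle, and put each gate at a new point on the line through its children. The expression $(a\odot b)\oplus(a\odot c)$ uses three lines: two sides of the triangle and a line crossing them. The expression $((a\odot b)\oplus(a\odot c))\oplus c$ needs a fourth. There is essentially only one way to draw the first three lines, and this gives the classification (Section 4).

Now read each point as a linear form in an unknown $u\in\mathbb F_p^3$. A gate can compute its own form from those of its children. It also learns $u$ up to a single direction, determined by its line, so it can test any condition that is invariant in that direction. Three such tests express a triangle, and four express a 4-AP (Section 5).

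**Relation to earlier work.** Several ingredients come from [DFG+26]:

- labeling elements by subexpressions and adding an absorbing element;
- passing linear forms through gates, which they do by hand for their six expressions;
- covering all progressions by about $\sqrt N$ instances;
- the algorithms of Section 6, which build on [RS00].

The coefficients in Lemma 5.3 are the standard ones for encoding progressions in hypergraphs [FR02, Gow07], also used in [DFG+26]. Choosing a generic combination at each node is familiar from linear network coding [LYC03], and the word "cylinder" is borrowed from [BNS92]. The new steps are the drawing, which replaces the case analysis, and a single 4-AP reduction that works for every position of the fourth line.

## 4 Classifying Expressions by Their Drawings

Fix an expression $f$ and a prime $p$ exceeding its number of gates by more than $3$. Write $\mathbb F=\mathbb F_p$. We work in the affine plane
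$$\Pi=\{P\in\mathbb F^3: P_1+P_2+P_3=1\}.$$

A **drawing** of $f$ places $a,b,c$ at the unit vectors $P_a,P_b,P_c$. It then processes the gates $t\equiv l\circ r$, children before parents:

- If $P_l=P_r$, set $P_t=P_l$.
- Otherwise $t$ **draws** the line through $P_l$ and $P_r$, and $P_t$ is any unoccupied point of this line.

An unoccupied point exists because a line has $p$ points. Several gates may draw the same line. Let $\ell_0,\ell_1,\dots$ be the distinct lines, in order of first appearance.

**Lemma 4.1.** *The expression $f$ has type 1, 2 or 3 according as its drawing has at most two, exactly three, or at least four lines. If $\ell_0,\ell_1,\ell_2$ exist, they are the sides of a nondegenerate triangle.*

*Proof.* Suppose that $f\equiv K(J(I(a,b),c),H(a,b))$. The gates of $I$ and $H$ can only draw the line through $P_a$ and $P_b$. Those of $J$ can only draw the line through the points of $I$ and $c$, and those of $K$ only the line through the points of $J$ and $H$. So type at most 2 gives at most three lines. Type 1, where $K$ is absent, gives at most two.

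For the converse, we follow the first three lines, as far as they exist. When a line is first drawn, call the earliest expressions at the two points it joins its *generators*.

- Before $\ell_0$ is drawn, only $P_a,P_b,P_c$ are occupied. After renaming the variables, $\ell_0$ has generators $a,b$.
- Before $\ell_1$ is drawn, all occupied points except $P_c$ lie on $\ell_0$. So $\ell_1$ has generators $x,c$ with $P_x\in\ell_0$.
- Before $\ell_2$ is drawn, all occupied points lie on $\ell_0\cup\ell_1$. So $\ell_2$ has generators $y,z$ with $P_y\in\ell_0\setminus\ell_1$ and $P_z\in\ell_1\setminus\ell_0$.

The three lines are therefore the sides of the triangle $P_xP_yP_z$. The list also shows that, when one of them is first drawn, its only occupied points are those of its generators, and it meets the earlier lines only at these points.

Assume now that the drawing has at most three lines. We claim that *each $t$ placed on $\ell_i$ is a generator of $\ell_i$ or a gate with both children on $\ell_i$*. If $t$ is not the earliest expression at its point, then its children are at that same point. If it is the earliest and was placed before $\ell_i$ was first drawn, then it is a generator. Otherwise $t$ took an unoccupied point on the line it draws. That line is $\ell_i$, because the intersections of the lines drawn so far were already occupied. This proves the claim.

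By induction, everything placed on $\ell_i$ is an expression in the generators of $\ell_i$. In particular,
$$x\equiv I(a,b),\qquad y\equiv H(a,b),\qquad z\equiv J(x,c)$$
for some $H,I,J$. If $f$ lies on $\ell_0$ or $\ell_1$, it is an expression in $a,b$ or in $x,c$, and so has type 1. If it lies on $\ell_2$, it is $K(z,y)$ for some $K$, and so has type at most 2. If it lies on no drawn line, it is at the point of a variable and contains only that variable, so it has type 1. ∎

Since $0\notin\Pi$, each line $\ell_i$ spans a two-dimensional subspace of $\mathbb F^3$. Its **axis** is a nonzero vector $k_i$ with $P\cdot k_i=0$ for all $P\in\ell_i$. Distinct lines span distinct subspaces, so no two axes are proportional. Moreover, *$k_0,k_1,k_2$ form a basis*: up to order and scaling, they are dual to the basis $P_x,P_y,P_z$.

## 5 Lower Bounds

Throughout this section $f$ has type 2 or 3, so it contains all three variables. A **cylinder** with axis $k$ is a set $C\subseteq\mathbb F^3$ with $C+\mathbb Fk=C$. All our cylinders have constant-time membership tests.

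### 5.1 From Cylinders to Cayley Tables

**Lemma 5.1.** *Suppose that $f=g$ is not exceptional. Let $\ell_0,\dots,\ell_{d-1}$ be lines of the drawing of $f$, and let $C_i$ be a cylinder with axis $k_i$. In time $O(p^2)$ we can build Cayley tables on $O(p)$ elements that satisfy $f=g$ if and only if $C_0\cap\dots\cap C_{d-1}=\emptyset$. The same holds for the two variants, under the conditions stated in Theorem 1.1.*

*Proof.* Let $T$ be the set of subexpressions of $f$. For each gate $t\equiv l\circ r$, choose $\mu_t\in\mathbb F$ with $P_t=\mu_tP_l+(1-\mu_t)P_r$.

If $t$ draws $\ell_i$ with $i<d$, then $u\mapsto(P_l\cdot u,\,P_r\cdot u)$ maps $\mathbb F^3$ onto $\mathbb F^2$ with kernel $\mathbb Fk_i$. Each fiber is thus contained in $C_i$ or disjoint from it. Say that a pair $(\xi,\eta)$ *passes* $t$ if its fiber is contained in $C_i$. At all other gates, every pair passes.

Let $S=(T\times\mathbb F)\cup\{\infty\}$, and call $t$ the *label* of $(t,\xi)$. For each operation symbol $\circ$, define
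$$(l,\xi)\circ(r,\eta)=\bigl(t,\ \mu_t\xi+(1-\mu_t)\eta\bigr)\quad\text{if } t\equiv l\circ r\in T\text{ and }(\xi,\eta)\text{ passes }t.$$
All other table entries are $\infty$. The *standard assignment* for $u\in\mathbb F^3$ gives each variable $v$ the value $(v,P_v\cdot u)$. Two facts follow by induction on expressions.

(i) If an expression $e$ has a value other than $\infty$ under some assignment, then so do all its variables. The label of its value is $\sigma(e)$, where $\sigma$ replaces each variable by the label of its value. In particular, $\sigma(e)\in T$.

(ii) Under the standard assignment for $u$, each $t\in T$ evaluates to $(t,P_t\cdot u)$ if $u\in C_i$ for every $i<d$ such that a gate within $t$ draws $\ell_i$. Otherwise $t$ evaluates to $\infty$.

Comparing lengths shows that $\sigma(f)\in T$ forces $\sigma(f)\equiv f$, so that $\sigma$ fixes all three variables. Hence only standard assignments can give $f$ a value other than $\infty$. By (ii), one of them does so exactly when $\bigcap C_i\neq\emptyset$. As $f(\infty,\infty,\infty)=\infty$, this settles the constant-term variant.

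If $u\in\bigcap C_i$, the standard assignment for $u$ gives $f$ a value labeled $f$. It gives $g$ the value $\infty$ or a value labeled $g$. So the identity fails.

If $\bigcap C_i=\emptyset$, then $f$ is always $\infty$. Suppose that $g$ takes another value, so that $\sigma(g)\in T$ for some $\sigma$. As the identity is not exceptional, $g$ is at least as long as $f$. Hence $\sigma(g)\equiv f$ and $\sigma$ sends variables to variables. It is a permutation, since $f$ contains all three. But then $g$ and $f$ take the same set of values, a contradiction. So the identity holds.

In the multichromatic variant, let each variable $v$ range over $\{v\}\times\mathbb F$. Then all assignments are standard, so $g\notin T$ already ensures that $g$ is always $\infty$. ∎

From now on we write vectors $u=(u_0,u_1,u_2)$ in the basis $k_0,k_1,k_2$. We assume that the input is large enough for $p$ to meet the requirement of Section 4.

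### 5.2 Three Lines Give Triangle Hardness

**Lemma 5.2.** *If $f$ has type 2, then triangle detection on $n$ vertices reduces, in time $O(n^2)$, to one instance of Lemma 5.1 with $p=O(n)$.*

*Proof.* Choose a prime $p\in(n,2n]$ and identify the vertices with elements of $\mathbb F$. By Lemma 4.1 there are three lines. Let $C_i$ consist of the vectors $u$ whose two coordinates other than $u_i$ are adjacent vertices. This is a cylinder with axis $k_i$, and $u\in C_0\cap C_1\cap C_2$ exactly when $u_0,u_1,u_2$ form a triangle. ∎

### 5.3 Four Lines Give 4-AP Hardness

Let $f$ have type 3, so that the axes $k_0,\dots,k_3$ exist. Let $V$ be the four-dimensional space of progressions $(\alpha+j\beta)_{j=0}^3$ with $\alpha,\beta\in\mathbb F^2$.

**Lemma 5.3.** *There is an injective linear map $\varphi=(\varphi_0,\dots,\varphi_3):\mathbb F^3\to V$ with $\varphi_j(k_j)=0$ for $j=0,1,2,3$.*

*Proof.* Let $D=\operatorname{diag}(0,1,2)$, write $k_3=(w_0,w_1,w_2)$, and put
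$$h=3k_3-Dk_3=(3w_0,2w_1,w_2).$$
As $k_3$ is not proportional to another axis, it has at least two nonzero coordinates. So does $h$, because $p>3$. Thus $h$ is not an eigenvector of $D$.

Take a linear map $\pi:\mathbb F^3\to\mathbb F^2$ with kernel $\mathbb Fh$, and set
$$\varphi_j(u)=j\,\pi(u)-\pi(Du).$$
These four vectors form a progression. For $j\le2$ we have $Dk_j=jk_j$, so $\varphi_j(k_j)=0$. Also $\varphi_3(k_3)=\pi(h)=0$. Finally, if $\varphi(u)=0$, then both $u$ and $Du$ lie in $\mathbb Fh$. Since $h$ is not an eigenvector, $u=0$. ∎

**Lemma 5.4.** *If $f$ has type 3, then 4-AP detection in $A\subseteq\{0,\dots,N\}$ reduces to $O(\sqrt N\log N)$ instances of Lemma 5.1 with $p=O(\sqrt N)$, in time $O(N)$ per instance.*

*Proof.* We first exclude trivial progressions. For each of the $O(\log N)$ bit positions, let $A_0$ and $A_1$ consist of the elements of $A$ in which this bit is $0$ and $1$, respectively. Let $A_2=A_3=A$. Every progression in $A_0\times\dots\times A_3$ is nontrivial. Conversely, an increasing 4-AP in $A$ lies in this product for the highest bit at which its first two terms differ.

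Next we move to $\mathbb F^2$. Let $m=\lfloor\sqrt N\rfloor+1$, choose a prime $p\in(8m,16m]$, and put
$$B_j=\{(\xi,\eta):0\le \xi,\eta<4m,\ \ \xi+m\eta\in A_j\}\subseteq\mathbb F^2 .$$
Given an increasing progression in $\prod A_j$, write its first term and its difference as pairs $\alpha,\beta$ of base-$m$ digits. Then $\alpha+j\beta\in B_j$ for all $j$.

Conversely, take a progression over $\mathbb F$ in $\prod B_j$. Its second differences vanish modulo $p$, and their coordinates have absolute value below $8m<p$. So they vanish over $\mathbb Z$, and $(\xi,\eta)\mapsto\xi+m\eta$ yields a progression in $\prod A_j$.

It remains to decide whether $V$ meets $\prod B_j$. The image of $\varphi$ is a hyperplane of $V$. Fix $e=(e_0,\dots,e_3)\in V$ outside it, so that every element of $V$ has the form $\varphi(u)+se$ with $s\in\mathbb F$. For each of the $p$ values of $s$, let
$$C_j=\{u:\varphi_j(u)+se_j\in B_j\}\qquad(j=0,1,2,3).$$
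Since $\varphi_j(k_j)=0$, this is a cylinder with axis $k_j$. The four cylinders have a common point for some $s$ exactly when $V$ meets $\prod B_j$. ∎

By Lemma 5.1, an $O(n^\gamma)$-time checker solves each instance in time $O(p^\gamma)$. Lemmas 5.2 and 5.4 therefore give the lower bounds of Theorem 1.1. For a randomized checker, take a union bound over the calls.

## 6 Algorithms

For completeness we give the algorithms of [DFG+26]. Type 3 is handled by exhaustive search. For the other types, introduce indeterminates $x_s,y_s,z_s,w_s$ for $s\in S$, and for an expression $e$ let
$$Q_e=\sum_{a,b,c\in S}x_a\,y_b\,z_c\,w_{e(a,b,c)}.$$

**Lemma 6.1.** *At $O(\log n)$-bit integers, $Q_e$ can be evaluated in time $O(n^2)$ if $e$ has type 1, and in time $O(n^\omega)$ if $e$ has type 2.*

*Proof.* By symmetry, let $e\equiv K(J(I(a,b),c),H(a,b))$. In time $O(n^2)$, compute the matrices
$$X_{ih}=\sum_{\substack{a,b:\ I(a,b)=i\\ H(a,b)=h}}x_ay_b,\qquad Y_{ij}=\sum_{c:\ J(i,c)=j}z_c .$$
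Then $Q_e=\sum_{h,j}(X^{\mathsf T}Y)_{hj}\,w_{K(j,h)}$, which takes one matrix product. For type 1 we may take $K(j,h)=j$. The sum then equals $\sum_i\bigl(\sum_hX_{ih}\bigr)\bigl(\sum_jY_{ij}w_j\bigr)$, which takes time $O(n^2)$. ∎

Distinct triples give distinct monomials $x_ay_bz_c$. So $Q_f-Q_g$ is the zero polynomial exactly when the identity holds. It has degree at most four, so evaluating it at random integers from $\{1,\dots,4n^\kappa\}$ decides this with error probability at most $n^{-\kappa}$.

For the multichromatic variant, set $x_s,y_s,z_s$ to zero outside the respective subsets. For the constant-term variant, compute any one value $s_0$ of $f$ and replace $Q_g$ by $(\sum x_a)(\sum y_b)(\sum z_c)\,w_{s_0}$. This completes the proof of Theorem 1.1. ∎

## 7 Two Exceptional Identities

This section is not needed for Theorem 1.1. The first identity below is among the laws whose implications were determined by the Equational Theories Project [BBB+25], and we claim no novelty for its equivalence to the constant law.

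*Proof of Proposition 1.2.* The two left-hand sides draw three and four lines, so they have types 2 and 3 by Lemma 4.1. Neither contains $ab$ as a subexpression. A constant operation satisfies both identities, so it remains to prove the converses.

**The identity $ab=(ba)(ca)$.** Put $s=ba$ and $t=ca$. Three applications of the identity give $ab=st$, $ac=ts$ and $st=(ts)(ts)$. Hence $ab=(ac)(ac)$, which does not depend on $b$. Writing $ab=\psi(a)$, the identity becomes $\psi(a)=\psi(\psi(b))$ for all $a,b$. So $\psi$ is constant.

**The identity $ab=b(a(b(ac)))$.** Using it twice gives $x(xy)=x(y(x(y(xc))))=yx$. Consequently $(yx)x=x(x(x(xy)))=xx$. We use these two rules freely.

Fix $x$ and put $e=xx$. Then $ex=e$ and $xe=e$, so $ee=e(ex)=xe=e$. For any $y$, the element $z=ye$ satisfies $ze=ee=e$. Therefore
$$e(ye)=ez=z(ze)=e.$$
The identity now gives $ey=y(e(y(ee)))=y(e(ye))=ye$. It follows that $ye=e(ey)=e(ye)=e$ for every $y$. Taking $c=e$ in the identity yields $ab=e$ for all $a,b$. ∎
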